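\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\title{Topological realisations of line arrangements in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To realise a combinatorial line arrangement in degree $s$ is to replace each line by a surface in $\mathbb{CP}^2$ with the class and genus of a plane curve of degree $s$, and each point by $s^2$ points. For complex curves, existence does not depend on $s$. We prove that, for locally-flat surfaces and large $s$, the strict form of the inequalities given by the $G$-signature theorem is \emph{sufficient} for existence.

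It follows that in large degree no inequality of Hirzebruch type holds topologically, that some arrangements are realised topologically but not smoothly, and that there are topologically realised $(n_k)$-configurations with $n=k^{2+o(1)}$. The main tool is a splitting theorem for degenerate hermitian forms over $\mathbb{Z}[\mathbb{Z}^d]$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{line arrangement} $\A$ consists of $d\ge2$ lines, labelled $1,\dots,d$, and of a collection of points. Each point is a set of at least two lines, and two distinct lines belong to exactly one point. The cardinality of a point is its \emph{multiplicity}. We write $t_m$ for the number of points of multiplicity $m$, and we put $f_0=\sum t_m$ and $f_1=\sum mt_m$. If $\A$ is realised by complex lines and $t_d=t_{d-1}=0$, then Hirzebruch's inequality~\cite{Hi} reads
\begin{equation}\label{e:hirz}
t_2+t_3\ge d+\sum_{m\ge4}(m-4)t_m.
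\end{equation}
In particular, the average multiplicity $f_1/f_0$ is less than $4$.

Ruberman and Starkston~\cite{RS} began the study of realisations by locally-flat or smooth spheres in $\CP$. Aceto and Golla~\cite{AG} proved analogues of~\eqref{e:hirz} under divisibility and parity hypotheses, and raised three problems. Must a topological arrangement have points of low multiplicity? Is some arrangement realised topologically but not smoothly? How small can $n$ be for a realised $(n_k)$-configuration? Further obstructions appear in~\cite{AMP,GP}. Here we go in the opposite direction, and construct topological realisations once the degree is allowed to grow. Let $h$ be the class of a line.

\begin{defn}\label{d:real}
A topological (resp.\ smooth) \emph{realisation of $\A$ in degree $s$} is a collection of closed, connected, oriented surfaces $C_1,\dots,C_d$, locally-flatly (resp.\ smoothly) embedded in $\CP$, each of class $sh$ and genus $\frac12(s-1)(s-2)$, which intersect as follows. To each point $p$ of $\A$ correspond $s^2$ points of $\CP$, lying on the $C_i$ with $i\in p$ and on no others. Near each of them the surfaces are modelled, with their orientations, on concurrent complex lines. There are no other intersections.
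\end{defn}

For $s=1$ this is the usual notion. An arrangement is realised by complex curves of degree $s$ if and only if it is realised by complex lines (Lemma~\ref{l:complex}), and a topological realisation in degree $1$ pulls back to one in every degree (Section~\ref{s:top}).

A \emph{weight} is a vector $\alpha\in(\Q/\Z)^d$, whose entries we represent in $[0,1)$; it has $|\alpha|$ non-zero entries. Put $\rho(x)=x(1-x)$. Given a point $p$, list the non-zero weights of its lines as $a_1,\dots,a_n$, let $\beta$ be the fractional part of their sum, and set
\begin{equation}\label{e:cp}
c_p=\begin{cases}
0&\text{if }n=0,\\
1-\sum\rho(a_i)&\text{if }n>0,\ \beta=0,\\
(n-1)\rho(\beta)+\sum(a_i-\beta)^2&\text{if }\beta\ne0.
\end{cases}
\end{equation}
In the second case we call $p$ \emph{resonant}. Define
\[
\Phi(\alpha)=\sum_{i=1}^d\rho(\alpha_i)+\sum_pc_p,\qquad
\kappa(\A)=\sup_{\alpha\ne0}\frac{-\Phi(\alpha)}{|\alpha|},
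\]
and let $\kappa'(\A)$ be the same supremum over weights of prime-power order. For instance, if all multiplicities are even and $\alpha\equiv\frac12$, then $4\Phi(\alpha)=d-\sum(m-4)t_m$, the quantity bounded in~\cite[Theorem~3.1]{AG}.

\begin{thm}\label{t:main}
Let $\A$ be a line arrangement.
\begin{enumerate}
\item If $\kappa(\A)<\frac12$, then $\A$ is topologically realised in all sufficiently large degrees.
\item If $\A$ is topologically realised in all sufficiently large degrees, then $\kappa'(\A)\le\frac12$.
\end{enumerate}
\end{thm}

Thus, apart from the case of equality and from weights whose order is not a prime power, the $G$-signature theorem is the only obstruction in large degree.

To prove (1) we build the surfaces in $\CP\#k(S^2\times S^2)$ and remove the extra summands with Freedman's theorem. This is the scheme used for a single surface by Lee and Wilczy\'nski~\cite{LW} and by Hambleton and Kreck~\cite{HK}. In those papers, and in the related work~\cite{COP,CPP}, the complement has cyclic fundamental group. Ours is $\Z^d$, and the intersection form is degenerate along many divisors. The new ingredient, Theorem~\ref{t:split}, says that a large multiple of such a form contains almost as many hyperbolic planes as its ranks and signatures permit. The multiples come from self-maps of $\CP$.

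\begin{thm}\label{t:gap}
For every $M$ there is a line arrangement, not a pencil, with average multiplicity greater than $M$, which is topologically realised in all sufficiently large degrees and smoothly realised in no odd degree.
\end{thm}

Complex arrangements of smooth plane curves of equal degree satisfy an analogue of~\eqref{e:hirz}, see~\cite{PRS}. Theorem~\ref{t:gap} shows that no inequality bounding the average multiplicity survives in the locally-flat category. To our knowledge it also gives the first arrangements of curves, in the sense of~\cite{GP}, with embedded components and ordinary singularities, that exist topologically but not smoothly. The arrangements are random, and the smooth obstruction is Furuta's theorem, used as in~\cite{AG}.

An \emph{$(n_k)$-configuration} is an arrangement of $n$ lines with $n$ distinguished points of multiplicity $k$, exactly $k$ on each line. Counting gives $n\ge k^2-k+1$, with equality for finite projective planes of order $k-1$. Complex realisations require $n\ge ck^3$, by the complex Szemer\'edi--Trotter theorem~\cite{To}.

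\begin{thm}\label{t:conf}
Let $\varepsilon>0$. For every sufficiently large prime $q$ and $k=q+1$, some $(n_k)$-configuration with $n\le k^{2+\varepsilon}$ is topologically realised in all sufficiently large degrees. A finite projective plane has this property if and only if its order is at most $5$.
\end{thm}

We do not settle the problems of~\cite{AG} in degree $1$. There a triple point forces a non-abelian free subgroup in the group of the complement, so Freedman's theorem is not available. Our results do show that a topological Hirzebruch inequality for spheres, if true, needs an obstruction that disappears under pull-back.

\subsection*{Organisation}
Section~\ref{s:comb} collects elementary facts. In Section~\ref{s:cover} we compute twisted intersection forms and prove Theorem~\ref{t:main}(2). Section~\ref{s:forms} contains the splitting theorem, which we apply in Section~\ref{s:top} to prove Theorem~\ref{t:main}(1). Theorems~\ref{t:gap} and~\ref{t:conf} are proved in Sections~\ref{s:odd} and~\ref{s:conf}.

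\section{Line arrangements and weights}\label{s:comb}

\begin{lemma}\label{l:complex}
An arrangement is realised by complex curves in degree $s$ if and only if it is realised by complex lines.
\end{lemma}

\begin{proof}
Given lines, pull them back by a generic self-map of $\CP$ defined by forms of degree $s$. Conversely, let $C_i=\{F_i=0\}$. By Max Noether's theorem, $C_l$ contains the transverse intersection $C_i\cap C_j$ if and only if $F_l$ lies in the span of $F_i$ and $F_j$. A generic projection of the vectors $F_i$ to $\C^3$ gives equations for the lines.
\end{proof}

Write $c_2(a,a')=a(1-a')+a'(1-a)$ if $a,a'\ne0$, and $c_2(a,a')=0$ otherwise. This is the value of~\eqref{e:cp} at a double point.

\begin{lemma}\label{l:cp}
In~\eqref{e:cp}, put $\rho_i=\rho(a_i)$ and suppose that $\rho_1\ge\dots\ge\rho_n$. Then:
\begin{enumerate}
\item $c_p\le\sum_{i<j}c_2(a_i,a_j)$;
\item $c_p\le n-1$ if $\beta\ne0$;
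\item $c_p\ge2\rho_2-\sum_{i\ge3}\rho_i$ if $n\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\sum a_i$ and $b=n-a$, so that $\sum_{i<j}c_2(a_i,a_j)=ab-\sum\rho_i$. At a resonant point $c_p+\sum\rho_i=1\le ab$. If $\beta\ne0$, then $\lfloor a\rfloor+\lfloor b\rfloor=n-1$, and expanding~\eqref{e:cp} gives
\[
c_p+\sum\rho_i=ab-\lfloor a\rfloor\lfloor b\rfloor=\lfloor a\rfloor(1-\beta)+\lfloor b\rfloor\beta+\rho(\beta).
\]
This proves (1). It also proves (2), because $\rho$ is subadditive on $\Q/\Z$. If $p$ is resonant or $\lfloor a\rfloor\lfloor b\rfloor\ge1$, then $c_p+\sum\rho_i\ge1\ge\rho_1+3\rho_2$. Otherwise equality holds in (1), and $c_p\ge c_2(a_1,a_2)=\rho_1+\rho_2+(a_1-a_2)^2$. Either way (3) follows.
\end{proof}

Put $\Delta(\A)=\sum_{m\ge2}(m-4)t_m(\A)$.

\begin{lemma}\label{l:hered}
If $\Delta(S)<3|S|$ for every non-empty set $S$ of lines of $\A$, viewed as a subarrangement, then $\kappa(\A)<\frac12$.
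\end{lemma}

\begin{proof}
Let $S_y=\{i:\rho(\alpha_i)>y\}$. By Lemma~\ref{l:cp}(3),
\[
\Phi(\alpha)\ge\int_0^{1/4}\bigl(|S_y|-\Delta(S_y)\bigr)\,dy\ge-\frac{2|\alpha|-1}4.
\]
Hence $\kappa(\A)\le\frac12-\frac1{4d}$.
\end{proof}

\section{Branched covers}\label{s:cover}

A \emph{model} of degree $s$ is a collection of surfaces as in Definition~\ref{d:real}, except that the genera are arbitrary and the ambient manifold is $Z=\CP\#k(S^2\times S^2)$. A \emph{line at infinity} is a sphere $L$ of class $h$ which avoids the singular points and meets each $C_i$ transversely in $s$ points. Let $W$ be the exterior of $C=\bigcup C_i$, or of $C\cup L$ if $L$ is given. The meridians $\mu_i$ identify $H_1(W)$ with $\Z^d/(s,\dots,s)$ in the first case and with $\Z^d$ in the second.

Let $\chi\colon H_1(W)\to\F^*$ be a character with values in a field, and let $S=\{i:\chi(\mu_i)\ne1\}$. Define $W_S$ like $W$, using only the $C_i$ with $i\in S$. Put $n_p=|p\cap S|$, and call $p$ resonant if $n_p>0$ and $\prod_{i\in p}\chi(\mu_i)=1$. Set $r_p=1$ if $p$ is resonant, and $r_p=\max(n_p-1,0)$ otherwise. In this section and in Section~\ref{s:top}, the constants implicit in $O(\cdot)$ depend only on $\A$.

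\begin{prop}\label{p:sign}
Suppose that each $C_i$ has genus $g$ and that $\dim H_1(W_S;\chi^{\pm1})\le d$. Then the intersection pairing on $H_2(W;\chi)$ has rank
\begin{equation}\label{e:rank}
2k+2g|S|+s^2\sum_pr_p+O(s).
\end{equation}
Suppose moreover that $\chi(\mu_j)=e^{2\pi i\alpha_j}$ for a weight $\alpha$, and that either $L$ is given or $s\alpha=0$. Then its positive and negative indices satisfy
\[
b^-=k+g|\alpha|+s^2\Phi(\alpha)+O(s),\qquad b^+\ge k+\bigl(g-\tfrac14s^2\bigr)|\alpha|-O(s).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Let the order $N$ of $\alpha$ be a power of a prime $\ell$, and take a realisation of degree $s$ divisible by $N$. The twisted chain complex of $W_S$ is defined over $\Z[\zeta_N]$, and modulo $1-\zeta_N$ it is the untwisted complex over $\F_\ell$. Hence $\dim H_1(W_S;\chi^{\pm1})\le\dim H_1(W_S;\F_\ell)\le d$. Divide the inequality $b^-\ge0$ by $s^2$ and let $s\to\infty$ to get $\Phi(\alpha)\ge-\frac12|\alpha|$.
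\end{proof}

The proposition is a computation in the manner of Rokhlin~\cite{Ro} and Gilmer~\cite{Gi}.

\begin{proof}[Proof of Proposition~\ref{p:sign}]
By duality $\dim H_2(W_S,W;\chi)\le d$, so up to $O(1)$ we may compute the rank on $W_S$. The case $S=\varnothing$ is clear. Otherwise, the hypothesis and the exact sequence of $(W_S,\partial W_S)$ show that the rank is $e(W_S)-b_2(\partial W_S;\chi)+O(1)$, where the Euler characteristic is
\[
e(W_S)=2k+2g|S|+s^2\sum_p\max(n_p-1,0)+O(s).
\]
Blowing up the singular points presents $\partial W_S$ as a plumbed $3$-manifold. Its gluing tori and its pieces over the $C_i$ are acyclic, since they are fibred by meridians $\mu_i$ with $i\in S$. A piece over an exceptional sphere is acyclic unless the point is resonant, and then it has $b_2=n_p-2$. The piece over $L$ contributes $O(s)$. This gives~\eqref{e:rank}.

To compute the signature we may assume that the model is smooth. Indeed, a neighbourhood of the surfaces is smoothable, and the smoothing extends over $W$ after adding copies of $S^2\times S^2$~\cite[\S\S8.6, 9.3]{FQ}. Let $X$ be the blow-up of $Z$ at all $s^2f_0$ singular points. Let $\wt X\to X$ be the cover with group $G=(\Z/N)^d$ branched over the total transform, where $N$ is the order of $\alpha$. The two meridians at each node generate independent cyclic subgroups of $G$, so $\wt X$ is smooth.

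For a component $D$ of the total transform, let $N_D$ be the order of its meridian in $G$ and $\alpha_D$ its weight. An exceptional sphere over $p$ has the weight $\beta=\beta_p$ of~\eqref{e:cp}. The preimage of $D$ has square $|G|D^2/N_D^2$, and a node in $D\cap D'$ has $|G|/(N_DN_{D'})$ preimages. In the $G$-signature theorem~\cite{AS}, a fixed surface $F$ with rotation angle $\theta$ contributes $F^2\csc^2\frac\theta2$, and an isolated fixed point contributes $-\cot\frac\theta2\cot\frac{\theta'}2$. Put $\tau(x)=1-2x$ for $0<x<1$, and $\tau(0)=0$. For $nx\in\Z$ we have
\[
\sum_{j=1}^{n-1}(1-\cos2\pi jx)\csc^2\tfrac{\pi j}n=2n^2\rho(x),\qquad
\sum_{j=1}^{n-1}\sin(2\pi jx)\cot\tfrac{\pi j}n=n\tau(x).
\]
Averaging over $G$, the $\chi$-eigenspace of $H_2(\wt X;\C)$ has signature
\[
\sigma(X)-2\sum_D\rho(\alpha_D)D^2+\sum_{\text{nodes}}\tau(\alpha_D)\tau(\alpha_{D'}).
\]
The image of $H_2(W;\chi)$ in this eigenspace is the orthogonal complement of the classes carried by the ramification locus. Apart from at most $d+1$ vectors, these are spanned by orthogonal negative vectors, one for each exceptional sphere with $n_p=0$. The proper transform of $C_i$ has square $s^2(1-\#\{p:i\in p\})$. So $H_2(W;\chi)$ has signature
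\[
s^2\Bigl(-2\sum_i\rho(\alpha_i)+\sum_{n_p>0}\Bigl[-1+2\rho(\beta_p)+\sum_{i\in p}\bigl(2\rho(\alpha_i)+\tau(\alpha_i)\tau(\beta_p)\bigr)\Bigr]\Bigr)+O(s).
\]
For $a,\beta\ne0$ we have $1-2\rho(a)-\tau(a)\tau(\beta)=2\rho(\beta)+2(a-\beta)^2$. Hence the square bracket equals $r_p-2c_p$, whether or not $p$ is resonant. Together with~\eqref{e:rank} this gives the formula for $b^-$, and
\[
b^+=k+g|\alpha|+s^2\Bigl(\sum_p(r_p-c_p)-\sum_i\rho(\alpha_i)\Bigr)+O(s).
\]
Finally, $c_p\le r_p$ by Lemma~\ref{l:cp}(2), and $\rho\le\frac14$.
\end{proof}

\section{Hermitian forms}\label{s:forms}

Let $\Lambda=\Z[x_1^{\pm1},\dots,x_d^{\pm1}]$, with the involution $\bar x_i=x_i^{-1}$. It has Krull dimension $d+1$, and its maximal ideals have finite index. We view its elements as functions on $T=(S^1)^d$. For any prime $\ell$, the ring $\Lambda[1/\ell]$ is uniformly dense in the continuous functions satisfying $f(\bar\chi)=\overline{f(\chi)}$.

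By a \emph{form} we mean a finitely generated $\Lambda$-module $P$ with a possibly degenerate hermitian pairing $\lambda$, conjugate-linear in the first variable, which is \emph{even}: each $\lambda(v,v)$ can be written as $a+\bar a$. Let $A$ be the Gram matrix of a generating set. Define $\iota(P)$ to be the largest integer $j$ such that:
\begin{itemize}
\item $A(\chi)$ has at least $j$ positive and $j$ negative eigenvalues for each $\chi\in T$;
\item $A$ has rank at least $2j$ modulo each maximal ideal.
\end{itemize}
This does not depend on the generators. Clearly $P$ contains at most $\iota(P)$ mutually orthogonal copies of the hyperbolic plane $H=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{thm}\label{t:split}
For every form $P$ there is $N\ge1$ such that $P^{\oplus N}$ contains at least $N(\iota(P)-4d-11)$ mutually orthogonal hyperbolic planes.
\end{thm}

Over a field, the fact that signatures control multiples of a form goes back to Pfister~\cite{Pf}. We need three lemmas. The first is standard.

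\begin{lemma}\label{l:serre}
If a matrix $A$ over $\Lambda$ has rank at least $r+d+1$ modulo every maximal ideal, then $UAV=I_r$ for some matrices $U$ and $V$.
\end{lemma}

\begin{proof}
For $r=1$, the basic element theorem of Eisenbud and Evans~\cite[Theorem~A]{EE} says that the column space contains a unimodular vector. So $uAv=1$ for a row $u$ and a column $v$. The rank of $A-AvuA$ is everywhere one less than that of $A$, and we conclude by induction.
\end{proof}

Call an even hermitian matrix $B=\left(\begin{smallmatrix}a&b\\\bar b&c\end{smallmatrix}\right)$ a \emph{block} if $a>0>c$ and $b\ne0$ at every point of $T$.

\begin{lemma}\label{l:block}
Let $B$ be a block and $\ell$ a prime. For every sufficiently large power $N$ of $2$ there is an $N\times N$ matrix $X$ over $\Lambda[1/\ell]$ such that the columns of $\left(\begin{smallmatrix}bI_N\\X\end{smallmatrix}\right)$ span a totally isotropic submodule of $B\otimes I_N$.
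\end{lemma}

\begin{proof}
First, any $f\in\Lambda[1/\ell]$ which is positive on $T$ is a sum $\sum y_i\bar y_i$ with $y_i\in\Lambda[1/\ell]$. To see this, take $0<\epsilon<\min f$, and approximate the Fourier series of $\sqrt{f-\epsilon}$ in the $\ell^1$-norm by some $y\in\Lambda[1/\ell]$. The constant term of $f-y\bar y$ then exceeds the sum of the absolute values of its other coefficients. So $f-y\bar y$ is a positive combination of $1$ and of elements $(1\pm x)(1\pm\bar x)$, with $x$ a monomial. Positive elements of $\Z[1/\ell]$ are sums of squares, which proves the claim.

Choose $\xi\in\Lambda[1/\ell]$ close to $-a/(2c)$, and put $\nu=\xi+\bar\xi$ and $t=-(a+c\nu)$. Then $t$ is small. Since $B$ is even, $t=\theta_0+\bar\theta_0$ for some $\theta_0$. Put $\theta=\theta_0-\zeta+\bar\zeta$, with $\zeta\in\Lambda[1/\ell]$ close to $\theta_0/2$. Then $\theta+\bar\theta=t$ and $\theta$ is small, so we can write $b\bar b\nu-\theta\bar\theta=\sum_{i=1}^ry_i\bar y_i$, for any large $r$. As in the Cayley--Dickson construction, define
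\[
X_0=(\theta),\qquad X_i=\begin{pmatrix}X_{i-1}&y_iI\\-\bar y_iI&X_{i-1}^*\end{pmatrix}.
\]
By induction $X=X_r$ satisfies $X+X^*=tI$ and $X^*X=b\bar b\nu I$. The Gram matrix of the columns is therefore $b\bar b(a+t+c\nu)I=0$.
\end{proof}

\begin{lemma}\label{l:choice}
Suppose that $\iota(P)\ge d+7$, and let $\Sigma$ be a finite set of maximal ideals. There are $v,w\in P$ whose Gram matrix is a block congruent to $H$ modulo each ideal in $\Sigma$, and such that $(\lambda(v,\cdot),\lambda(w,\cdot))\colon P\to\Lambda^2$ is onto.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:serre} there are $u_1,u_2,u_1',u_2'$ with $\lambda(u_i,u_j')=\delta_{ij}$. As a module, $P=P'\oplus\Lambda u_1\oplus\Lambda u_2$, where $P'=\{u_1',u_2'\}^\perp$. The surjectivity holds for any $v\in u_1+P'$ and $w\in u_2+P'$.

Let $\fa$ be the intersection of the ideals in $\Sigma$ and of their conjugates, so that $\Lambda/\fa$ is a product of finite fields. Over each of them, the orthogonal complement of $u_1,u_2$ in $P'/\fa P'$ has rank at least $2\iota(P)-8\ge6$. By the classification of forms over finite fields it contains $H^{\oplus2}$. (In characteristic $2$ with trivial involution, the form is alternating.) Since $H^{\oplus2}$ represents every even hermitian $2\times2$ matrix, we find $v_1\in u_1+P'$ and $w_1\in u_2+P'$ with Gram matrix $H$ modulo $\fa$.

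Let $A$ be an $n\times n$ Gram matrix for $P'$, and let $A_\pm(\chi)$ be the positive and negative parts of $A(\chi)$. They are continuous and semi-algebraic on $T$, and of rank greater than $d$. Thus $\{(\chi,z)\in T\times\mathbb{R}^n:A_\pm(\chi)z=0\}$ has dimension less than $n$, and for some $z$ neither $A_+z$ nor $A_-z$ vanishes anywhere. Normalising them gives $A$-orthogonal continuous vectors $y_\pm$ of square $\pm1$, with $y_\pm(\bar\chi)=\overline{y_\pm(\chi)}$. The pair $y_+,\,y_++2y_-$ has Gram matrix $\left(\begin{smallmatrix}1&1\\1&-3\end{smallmatrix}\right)$. Approximating it and clearing denominators, we get $v_0,w_0\in P'$ whose Gram matrix is a block. Take $v=v_1+Mv_0$ and $w=w_1+Mw_0$, for a large integer $M\in\fa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:split}]
We may assume that $P$ is free and that $J=\iota(P)-2d-8$ exceeds $2d+3$. We choose pairs $v_j,w_j$ for $j=1,\dots,J$ by applying Lemma~\ref{l:choice} to $P_{j-1}$, the orthogonal complement of the earlier pairs. Let $B_j$ be the resulting block, with off-diagonal entry $b_j$, and let $\delta_j=b_j\bar b_j\det B_j$. At step $j$ we include in $\Sigma$ a maximal ideal above each minimal prime of each ideal generated by a subset of $\{\delta_1,\dots,\delta_{j-1}\}$. Then $\delta_j$ avoids all these primes. Counting dimensions, each maximal ideal contains at most $d+1$ of the $\delta_j$.

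Let us check that the lemma can be applied at each step. By induction, pairing with the first $j$ pairs maps $P$ onto $\Lambda^{2j}$. So $P_j$ is a direct summand, and it remains the orthogonal complement after any specialisation. At $\chi\in T$, each block removes one positive and one negative eigenvalue. Modulo a maximal ideal $\fm$, a block lowers the rank by $2$ if $\delta_i\notin\fm$, and by at most $4$ in any case. Hence $\iota(P_j)\ge\iota(P)-j-(d+1)\ge d+7$.

Apply Lemma~\ref{l:block} to the $B_j$, with distinct primes $\ell_j$ and a common $N$, and clear denominators. We obtain $NJ$ elements spanning a totally isotropic submodule $K$ of $P^{\oplus N}$. Consider the matrix of their pairings with a basis of $P^{\oplus N}$. Since $P\to\Lambda^{2J}$ is onto, each $j$ with $\ell_j\delta_j\notin\fm$ contributes $N$ to its rank modulo $\fm$. This rank is therefore at least $N(J-d-2)$.

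Lemma~\ref{l:serre} now gives $N(J-2d-3)=N(\iota(P)-4d-11)$ elements $e_a\in K$, and elements $f_a\in P^{\oplus N}$, with $\lambda(e_a,f_b)=\delta_{ab}$. As $\lambda$ is even, we can add combinations of the $e_a$ to the $f_b$ to make all $\lambda(f_a,f_b)$ vanish.
\end{proof}

\section{Topological realisations}\label{s:top}

In this section we prove Theorem~\ref{t:main}(1). All models have a line at infinity $L$. In the smooth ones, $Z=\nu\cup(B^4\#k(S^2\times S^2))$, where $\nu$ is a tubular neighbourhood of a complex line $L$ which meets $C$ in fibres. We identify $W$ with the exterior of $C$ in the second piece. It is spin, so if $\pi_1(W)=\Z^d$ then $\pi_2(W)$ is a form in the sense of Section~\ref{s:forms}.

We use three known facts.
\begin{itemize}
\item[(A)] Adding a tube to $C_i$ along an arc representing $\gamma\in\pi_1(W)$ imposes the relation $[\mu_i,\gamma]=1$ on $\pi_1(W)$~\cite{Bo}. The arc can be chosen to miss finitely many given immersed spheres.
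\item[(B)] Suppose that $\pi_1(W)=\Z^d$. A trivial tube on $C_i$ creates classes $u,v\in\pi_2(W)$, orthogonal to the old ones, with $\lambda(u,u)=\lambda(v,v)=0$ and $\lambda(u,v)=1-x_i$~\cite[\S6]{CP}.
\item[(C)] If $W$ is an oriented $4$-manifold with $\pi_1(W)=\Z^d$, and $\pi_2(W)$ contains $K$ mutually orthogonal hyperbolic planes, then $W$ is homeomorphic to $W'\#K(S^2\times S^2)$ for some $W'$. This is Freedman's hyperbolic embedding theorem; see~\cite{FQ} and~\cite[\S2.1]{PRT}.
\end{itemize}

\begin{lemma}\label{l:raise}
A model of degree $s\ge0$ gives one of degree $s+1$ in the same manifold, with genera larger by $O(s+1)$. Here the model of degree $0$ is empty.
\end{lemma}

\begin{proof}
We work in a smooth neighbourhood of $C\cup L$. Add to each $C_i$ a generic parallel copy of $L$, and resolve its intersections with $C_i$. Each pair of surfaces acquires $2s+1$ unwanted positive double points.

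For a point $p$, double a $4$-ball containing $|p|$ concurrent complex discs. This gives spheres in $S^4$ meeting at two points, one positive and one negative. Perturb the negative point into negative double points. For each $p$, insert $2s+1$ copies of this picture in small balls, and tube the spheres to the $C_i$ with $i\in p$.

Now each $p$ occurs $(s+1)^2$ times, and each pair $C_i,C_j$ has $2s+1$ further double points of each sign. Cancel these by tubing $C_i$ along arcs in $C_j$.
\end{proof}

\begin{lemma}\label{l:stable}
For all $s\ge1$ and $g\ge d+1$ there is a smooth model of degree $s$, for some $k$, with all genera equal to $g$ and $\pi_1(W)=\Z^d$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:raise} gives a smooth model in $\CP$. The meridians normally generate $\pi_1(W)$, and by (A) we can make them central. Then $\pi_1(W)=\Z^d$.

Remove from $C_i$ a disc containing its singular points and $C_i\cap\nu$, and frame the normal bundle of the remaining surface $F$. Pushing off defines a homomorphism $H_1(F)\to\Z^d$, and the spin structure of $B^4$ induces a quadratic form $H_1(F)\to\Z/2$. On a Lagrangian the latter is linear, so it lifts to $\Z$. Hence both vanish on a direct summand of corank at most $d+1$ in the Lagrangian.

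Represent a basis of this summand by disjoint curves. Along each, use the framing to replace $(S^1\times D^3,S^1\times D^1)$ by $(D^2\times S^2,D^2\times S^0)$. The spin structure extends, so the ambient manifold gains a summand $S^2\times S^2$. The push-off is null-homotopic, so $\pi_1(W)$ is unchanged. In particular the meridians remain a basis of $H_1(W)$, and so all surfaces still have class $sh$. The genus of $C_i$ is now at most $d+1$. Do this for each $i$, and add trivial tubes.
\end{proof}

\begin{lemma}\label{l:pull}
For each $r\ge1$, the model of Lemma~\ref{l:stable} gives a smooth model of degree $rs$ in $\wt Z=\CP\#r^2k(S^2\times S^2)$, whose genus $\tilde g$ satisfies
\[
2\tilde g-2=r^2(2g-2)+3s(r^2-r).
\]
Its exterior $\wt W$ has group $\Z^d$, and contains $r^2$ disjoint copies of $W$, each inducing the identity on $\Z^d$.
\end{lemma}

\begin{proof}
Choose complex lines $L',L''$ which are sections of $\nu$, such that the three vertices of the triangle $L\cup L'\cup L''$ lie over a small disc in $L$ missing $C$. Pull the model back by the self-map of $\CP$ that raises the three corresponding coordinates to the power $r$. This map has degree $r^2$ and is unbranched over $B^4$. The preimage of $L$ is the new line at infinity. Each $C_i$ meets each side of the triangle in $s$ points, so its preimage is connected, and Riemann--Hurwitz gives $\tilde g$.

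The group of $Z\setminus(C\cup L\cup L'\cup L'')$ is generated by $\pi_1(W)$ and by the image $\Gamma$ of the group of a thrice-punctured fibre of $\nu$. Taking the fibre over the small disc shows that $\Gamma$ is a quotient of the group $\Z^3$ of three generic affine lines. Each $\mu_i$ is represented in $\partial\nu$, so it conjugates each of the three meridians in the fibre by an element of $\Gamma$; hence it centralises $\Gamma$. The whole group is therefore abelian, and so is its subquotient $\pi_1(\wt W)$. Thus $\pi_1(\wt W)=H_1(\wt W)=\Z^d$.
\end{proof}

The same pull-back applies to a topological realisation of degree $1$, with $L$ a parallel copy of $C_1$, whose exterior is a $4$-ball by~\cite{FQ}. It gives a realisation in every degree.

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Fix $\gamma$ with $\max(\kappa(\A),\frac14)<\gamma<\frac12$. Take a model as in Lemma~\ref{l:stable}, with $s$ large and $g=\lceil\gamma s^2\rceil$.

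We claim that $\iota(\pi_2(W))\ge k-O(s)$. Let $A$ be a Gram matrix. Each $\pi_1(W_S)$ is a quotient of $\Z^d$, so Proposition~\ref{p:sign} applies to every character $\chi$ over every field. The cokernel of $\pi_2(W)\otimes_\Lambda\F\to H_2(W;\chi)$ is $H_2(\Z^d;\chi)$, which has dimension $O(1)$. Thus $A$ has rank at least $2k-O(s)$ modulo every maximal ideal. Moreover, by the choice of $\gamma$, both indices of $A(\chi)$ are at least $k-O(s)$ when $\chi\in T$ has finite order.

An arbitrary $\chi\in T$ is a limit of finite-order characters $\chi'$ with the same set $S$ and the same resonant points. For $\chi'$ close to $\chi$, each index of $A(\chi)$ is at most that of $A(\chi')$. By~\eqref{e:rank} the two ranks differ by $O(s)$, hence so do the indices. This proves the claim.

Let $N$ be given by Theorem~\ref{t:split} for $\pi_2(W)$. Apply Lemma~\ref{l:pull} with $r$ large, and put $K=r^2k$. Group the copies of $W$ into sets of $N$. We see that $\pi_2(\wt W)$ contains $K-j$ mutually orthogonal hyperbolic planes, where
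\[
0\le j\le r^2O(s)+Nk.
\]
We now produce the missing $j$ planes by adding tubes.

For each $i<i'$, add a tube to the $i$th surface along an arc representing $\mu_{i'}$. The rim torus over its longitude is null-homologous in $\wt Z$, and maps to $\pm\mu_i\wedge\mu_{i'}\in H_2(\Z^d)$. Every class in $h^\perp\subset H_2(\wt Z)$ comes from $H_2(\wt W)$, and by Hopf's exact sequence we can make it spherical by adding these tori. So $\pi_2(\wt W)$ now maps onto $h^\perp$.

The orthogonal complement in $h^\perp$ of the $K-j$ planes is even, unimodular and of signature zero, hence hyperbolic. Lift a hyperbolic basis of it to classes $z_1,\dots,z_{2j}\in\pi_2(\wt W)$ orthogonal to those planes. Since the form is even, their Gram matrix can be written as
\[
H^{\oplus j}+\Psi+\Psi^*,\qquad \Psi=\sum_{i=1}^d(1-x_i)\Psi_i.
\]
Add $2j$ trivial tubes to each surface, giving classes $u_{i,a},v_{i,a}$ as in (B). The classes
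\[
z_a+\sum_i\Bigl(u_{i,a}-\sum_b(\Psi_i)_{ba}\,v_{i,b}\Bigr)
\]
have Gram matrix $H^{\oplus j}$.

By (C), $\wt Z=Z'\#K(S^2\times S^2)$, with the surfaces and the line at infinity in $Z'$. The manifold $Z'$ is simply connected, with form $\langle1\rangle$ and trivial Kirby--Siebenmann invariant. So it is homeomorphic to $\CP$~\cite[\S10.1]{FQ}.

We have obtained a topological model of degree $rs$ in $\CP$. By Lemma~\ref{l:raise} we can reach any degree $s'$ with $rs\le s'<(r+1)s$. The genera are then at most
\[
r^2\bigl(\gamma s^2+O(s)\bigr)+2Nk+O(rs^2).
\]
Since $\gamma<\frac12$, if we fix $s$ large enough this is less than $\frac12(s'-1)(s'-2)$ for all large $r$. Trivial tubes bring the genera to the required value.
\end{proof}

\section{Odd multiplicities}\label{s:odd}

In this section every multiplicity is odd or equal to $2$.

\begin{thm}\label{t:smooth}
If such an arrangement is smoothly realised in degree $s$, and $ds$ is odd, then
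\[
\sum_{m\ge3}(m-9)t_m\le5d+10t_2.
\]
\end{thm}

\begin{thm}\label{t:random}
For every $M$ and all sufficiently large $d$, there is such an arrangement $\A$ of $d$ lines, not a pencil, with $f_1>Mf_0$ and $\kappa(\A)\le\frac38$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Take $\A$ as in Theorem~\ref{t:random}, with $d$ odd and $M\ge17$. Theorem~\ref{t:main} gives the topological realisations. By the de Bruijn--Erd\H{o}s theorem, $f_0\ge d$. So a smooth realisation in odd degree would give $f_1\le12f_0+5d\le17f_0$.
\end{proof}

Theorem~\ref{t:smooth} adapts~\cite[Theorem~4.1]{AG} to positive genus. The method is the usual one for characteristic surfaces; compare~\cite{FK,Ya}.

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
Blow up the $n=s^2(f_0-t_2)$ points of odd multiplicity, resolve the double points, and tube the components together. We get a connected characteristic surface $F$ in $Y=\CP\#n\overline{\mathbb{CP}}{}^2$, of genus $g\le s^2(\frac d2+t_2)$. Since $d(d-1)=\sum m(m-1)t_m$,
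\[
\sigma(Y)-F^2=1+s^2\Bigl(\sum_{m\ge3}(m-1)t_m-d-2t_2\Bigr).
\]
It is therefore enough to show that $\sigma(Y)-F^2\le8(n+g)$ whenever $\sigma(Y)-F^2>1$. In that case $F^2<0$.

We may assume that the Rokhlin form of $F$ has Arf invariant zero. If not, take the connected sum with the mirror of a plane cubic; this raises $\sigma(Y)-F^2$ by $8$ and $n+g$ by $2$. So it suffices to prove that $\sigma(Y)-F^2\le8(n+g-1)$ when the Arf invariant vanishes.

Surger the pair $(Y,F)$ along $g$ disjoint, independent curves on which the Rokhlin form vanishes~\cite{FK}. This produces a characteristic sphere of square $F^2$, in a manifold with signature $\sigma(Y)$ and $b^-=n+g$. Take the connected sum with $|F^2|-1$ copies of $(\CP,\mathbb{CP}^1)$, and blow the sphere down. The result is spin, with signature $\sigma(Y)-F^2$ and $b^-=n+g-1$. Furuta's theorem~\cite{Fu} gives $\sigma\le8b^-$, as needed.
\end{proof}

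For Theorem~\ref{t:random} we first choose proportions of multiplicities for which $c_p$ is positive on average. We then spread the points evenly. For $m\ge3$ weights $a_1,\dots,a_m$, of which $n$ are non-zero and whose sum is $\beta\in\Q/\Z$, put
\begin{equation}\label{e:chat}
\hat c_m=(n-1)\rho(\beta)+\one_{\beta=0}\Bigl(1-\sum\rho(a_i)\Bigr)-\one_{n=0}.
\end{equation}
Put also $\hat c_2=c_2$. Then $c_p\ge\hat c_m$ at any point of multiplicity $m$.

\begin{lemma}\label{l:average}
For every $M$ there are integers $w_m\ge0$, for $m=2$ and odd $m\ge3$, almost all zero, such that $\sum mw_m>M(1+\sum w_m)$ and
\[
\sum_mw_m\,\E\hat c_m\ge(\E\rho(a_1))^2
\]
whenever the $a_i$ are independent with a common finitely supported distribution.
\end{lemma}

\begin{proof}
We may assume that $\delta=\Pr(a_1\ne0)$ is positive. Let $S_n$ be the random walk whose steps are the $a_i$ conditioned to be non-zero. Let $\gamma_n$ be the mean of~\eqref{e:chat} given that exactly $n$ weights are non-zero, so that $\gamma_0=\gamma_1=0$. Put
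\[
R_n=\E\rho(S_n),\qquad R=R_1,\qquad Q_n=\E\bigl[\rho(S_n-S_{n-1})\one_{S_n=0}\bigr].
\]
Since $\Pr(S_n=0)\ge2Q_n$, for $n\ge2$ we have
\begin{equation}\label{e:gamma}
\gamma_n\ge(n-1)R_n-(n-2)Q_n.
\end{equation}

We draw two consequences. First, $Q_n\le R_{n-1}$, so the partial sums of the $\gamma_n$ are non-negative by telescoping. Hence $\sum u_n\gamma_n\ge0$ for any decreasing sequence $u_n$ tending to $0$ exponentially.

Second, $R_n\ge R\Pr(S_{n-1}=0)$. So~\eqref{e:gamma} gives $\gamma_n/n\ge\theta_n-R/n$, where
\[
\theta_n=\sum_a\Pr(S_1=a)\,\rho(a)\bigl(\Pr(S_{n-1}=0)-\Pr(S_{n-1}=-a)\bigr).
\]
Up to any fixed time, the walk $S_0,S_2,S_4,\dots$ visits no point more often on average than it visits $0$, by the Markov property. So the sums $\theta_1+\theta_3+\dots+\theta_n$ are non-negative. As $\theta_1=R$, summation by parts gives, for $0\le y<1$,
\begin{equation}\label{e:oddsum}
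\sum_{n\text{ odd}}\frac{y^n}n\gamma_n\ge-R\Bigl(y^3+\sum_{n\ge3\text{ odd}}\frac{y^n}n\Bigr).
\end{equation}

Now fix a rational $x<1$ close to $1$. Put $w_m=x^m/m$ for odd $m\ge3$, and let $\omega$ be their sum. The coefficient of $\gamma_n$ in $\sum_{m\ge3}w_m\E\hat c_m$, for $n\ge2$, is that of $X^n$ in $\operatorname{artanh}(x(1-\delta+\delta X))$. It equals
\[
\frac{z^n-y^n}{2n}+\one_{n\text{ odd}}\frac{y^n}n,\qquad\text{where } y=\frac{x\delta}{1+x-x\delta},\quad z=\frac{x\delta}{1-x+x\delta}.
\]
Here $y\le z<1$ and $y\le x\delta$. The first term is $\frac12\int_y^zu^{n-1}du$, which decreases with $n$. By the two consequences above,
\[
\sum_{m\ge3}w_m\E\hat c_m\ge-\delta^3R(1+\omega).
\]
By concavity of $\rho$, we have $\E c_2\ge2\delta^2R$. So with $w_2=\lceil\omega\rceil+3$ the whole sum is at least $2\E c_2$.

Discard a tail with $\sum w_m\binom m2\le1$. By Lemma~\ref{l:cp}(1), what remains is at least $\E c_2\ge(\delta R)^2=(\E\rho(a_1))^2$. As $x\to1$, the sum $\sum mw_m$ grows like $\frac1{1-x}$, while $\sum w_m$ grows like $\log\frac1{1-x}$. Choose $x$ accordingly, and clear denominators.
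\end{proof}

Let $F$ be the graph which is the disjoint union of $w_m$ cliques of size $m$, for all $m$. Say it has $v$ vertices and $e$ edges. Given a positive integer $K$, we \emph{propose} $Kd^2$ independent, uniformly random injections of its vertex set into $\{1,\dots,d\}$. We \emph{accept} each in turn if it uses no pair used by an earlier accepted copy. The points of $\A$ are the cliques of the accepted copies and the unused pairs. The following is a standard application of the differential equation method~\cite{Wo}.

\begin{lemma}\label{l:pack}
For a suitable $K$ and every $\epsilon>0$ there is $\delta>0$ such that, with probability tending to $1$ as $d\to\infty$:
\begin{enumerate}
\item there are fewer unused pairs than accepted copies;
\item for all sets of lines $X_1,\dots,X_v$, the proportion of accepted copies lying in $X_1\times\dots\times X_v$ is $\prod(|X_j|/d)+o(1)$, uniformly;
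\item every set $S$ of at most $\delta d$ lines satisfies
\[
\xi(S):=\sum_p\max(|p\cap S|-2,0)\le\max\bigl(\tfrac32|S|,\ \epsilon|S|^2\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ solve $q'=-2eq^e$ with $q(0)=1$, and write $q_t=q(t/d^2)$. Let $e_t(X,Y)$ count the ordered pairs in $X\times Y$ unused after $t$ proposals, and put
\[
D_t=d^{-2}\max_{X,Y}\bigl|e_t(X,Y)-q_t|X||Y|\bigr|.
\]
Replace the edges of $F$ one at a time by the constant $q_t$. This shows that the next proposal is accepted and lies in $\prod X_j$ with conditional probability $q_t^e\prod(|X_j|/d)+O(D_t+1/d)$. In particular, the drift of $e_t(X,Y)-q_t|X||Y|$ is $O(D_t+1/d)$.

There are $2^{O(d)}$ choices of sets, and increments are bounded. By Azuma's inequality, with high probability all these counts stay within $d^{7/4}$ of their accumulated drifts. Gronwall's inequality then gives $D_t=o(1)$ for $t\le Kd^2$, and (2) follows. So does (1), once $q(K)<1/(e+2)$.

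For (3), let $|S|=n$. A proposal contributes $y\ge1$ to $\xi(S)$ only if at least $y+2$ of its vertices fall in $S$, which has probability at most $2^v(n/d)^{y+2}$. Counting all proposals, accepted or not, we get
\[
\E(d/n)^{\xi(S)}\le\bigl(1+v2^v(n/d)^2\bigr)^{Kd^2}\le\exp(v2^vKn^2).
\]
Note that $\max(\frac32n,\epsilon n^2)\ge\frac54n+\frac16\epsilon n^2$. So if $\delta$ is small, (3) fails for $S$ with probability at most $(n/d)^{5n/4}$. Finally, $\sum_{1\le n\le\delta d}\binom dn(n/d)^{5n/4}\to0$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:random}]
Let $m_0$ be the largest clique size of $F$, and put $\eta=1/(4m_0)$. Choose $\epsilon>0$ with $\eta^2(\frac14-m_0\epsilon)\ge\frac14\epsilon$, and take $\A$ as in Lemma~\ref{l:pack}. By (1), $f_1/f_0\ge v/(1+\sum w_m)>M$. Given a weight $\alpha$, let $S=\{i:\rho(\alpha_i)\ge\eta\}$ and $n=|S|$.

Suppose first that $n>\delta d$. The function $\rho$ has an absolutely convergent Fourier series, and $\one_{\beta=0}$ is an average of characters of the finite cyclic group generated by the $\alpha_i$. So~\eqref{e:chat}, as a function of $m$ lines, is a linear combination of products of functions of one line bounded by $1$. The absolute values of the coefficients have a sum bounded independently of $\alpha$. The same holds for $c_2$.

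By (2) and multilinearity, the average over accepted copies of the sum of $\hat c$ over their cliques is $\sum w_m\E\hat c_m+o(1)$, uniformly in $\alpha$. Here the $a_i$ are the weights of independent uniformly random lines. By Lemma~\ref{l:average} this is at least $(\delta\eta)^2-o(1)$. Unused pairs have $c_p\ge0$, so $\Phi(\alpha)\ge0$ for large $d$.

Now suppose that $n\le\delta d$. At any point, the lines outside $S$ contribute at most $\frac14$ to $\sum\rho(a_i)$. Hence $c_p\ge-\frac14\max(|p\cap S|-3,0)$, and $\Phi(\alpha)\ge-\frac14\xi(S)$. If $\xi(S)\le\frac32n$, we get $\Phi(\alpha)\ge-\frac38|\alpha|$.

Otherwise $n\ge3$ and $\xi(S)\le\epsilon n^2$. At least $\binom n2-m_0\xi(S)$ points have $|p\cap S|=2$. Such a point has $c_p\ge\frac14$ if it is resonant. If it is not, and $a$ is the weight of a line in $p\cap S$, then
\[
c_p\ge\rho(\beta)+(a-\beta)^2=\beta(1-a)^2+(1-\beta)a^2\ge\eta^2.
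\]
Therefore $\Phi(\alpha)\ge\eta^2(\frac14-m_0\epsilon)n^2-\frac14\epsilon n^2\ge0$.
\end{proof}

\section{Configurations and finite projective planes}\label{s:conf}

We prove the two assertions of Theorem~\ref{t:conf} separately.

\begin{proof}[Proof for finite projective planes]
Let $q$ be the order. If $q\le5$, all multiplicities are at most $6$ and each line has at most $6$ points. Every subarrangement $S$ then has $\Delta(S)\le\frac13f_1(S)\le2|S|$, so Lemma~\ref{l:hered} and Theorem~\ref{t:main}(1) apply. There is no plane of order $6$, by the Bruck--Ryser theorem.

If $q\ge7$ is odd, take $\alpha\equiv\frac12$; then $\Phi(\alpha)/|\alpha|=1-\frac q4$. If $q\ge8$ is even, give weight $\frac12$ to the $q^2$ lines missing a fixed point, and $0$ to the others; then $\Phi(\alpha)/|\alpha|=\frac14+(1+\frac1q)(1-\frac q4)$. In both cases $\kappa'\ge\frac34$, and Theorem~\ref{t:main}(2) applies.
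\end{proof}

\begin{proof}[Proof for $(n_k)$-configurations]
We may assume that $\varepsilon<1$. Let $r=\lceil q^{\varepsilon/2}\rceil$. Take an $r$-fold cover of the incidence graph of $\F_q\mathbb{P}^2$, using an independent uniformly random permutation for each edge, and complete it with double points. This is an $(n_k)$-configuration with $n=r(q^2+q+1)\le k^{2+\varepsilon}$. We show that it satisfies the hypothesis of Lemma~\ref{l:hered} with positive probability.

Let $S$ be a set of lines, and let $\bar S$ be its image in the plane, consisting of $a$ lines. Consider a point $p$ of $\bar S$ of multiplicity $m$. The $b\ge m$ lines of $S$ over lines through $p$ are cells in an array, with $m$ rows and one column for each lift of $p$. Two cells in different rows and different columns give a double point. Let $Y_p$ be the contribution to $\Delta(S)$ of these double points and of the lifts of $p$. All remaining points of $S$ are double, so $\Delta(S)\le\sum Y_p$.

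If all cells lie in one column, then $Y_p=m-4$. We claim that otherwise $Y_p\le-m$. This is clear if no column has two cells. If some column does, the columns contribute at most $b-4$. Fix two cells giving a double point. At most two other cells fail to give a double point with one of them, and if there are two, they give one with each other. So there are at least $b-2$ double points, and $Y_p\le-b$. This proves the claim, and also shows that $\Delta(S)\le\Delta(\bar S)$.

Choose $S_0\subset S$ with one line over each line of $\bar S$. Put $Y_p'=m$ if the lines of $S_0$ over $p$ are concurrent, and $Y_p'=-m$ otherwise, so that $Y_p\le Y_p'$. For fixed $S_0$ these variables are independent, and
\[
\E r^{Y_p'/4}\le r^{1-3m/4}+r^{-m/4}\le r^{-m/8}
\]
when $r\ge16$. Hence $\Pr(\sum Y_p'\ge0)\le r^{-f_1(\bar S)/8}$. There are at most $q^{3a}$ sets $S_0$ of size $a$. Put $K=64/\varepsilon$. With probability at least $1-\sum_{a\ge1}q^{-a}>0$, every $S$ with $f_1(\bar S)\ge Ka$ has $\Delta(S)<0$.

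It remains to show that $\Delta(\bar S)<3a$ when $f_1(\bar S)<Ka$; we may assume that $a\ge2$. Some line has fewer than $K$ points, so some point has multiplicity $m\ge a/K$. Since $f_1(\bar S)\ge m(a-m)$, fewer than $K^2$ lines miss this point. Every other point of multiplicity at least $3$ lies on two of them. So $\Delta(\bar S)\le a+K^6$, which suffices if $a\ge K^6$.

There are finitely many arrangements with $a<K^6$. One that is realised over $\F_q$ for infinitely many primes $q$ is also realised over $\C$, by the Nullstellensatz. So for large $q$, either $\bar S$ satisfies~\eqref{e:hirz}, or all but at most one of its lines are concurrent. In both cases $\Delta(\bar S)\le a$.
\end{proof}

\end{document}
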